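\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.90cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\Ric{{\mathrm{Ric}}}
\def\Hess{{\mathrm{Hess}}}
\def\dv{{\mathrm{div}}}
\def\tr{{\mathrm{tr}}}
\def\e{{\varepsilon}}

\begin{document}
\title[Growth of the soliton field]{Growth of the soliton field on complete Ricci solitons without curvature assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C21, 53E20, 58J35}
\keywords{Non-gradient Ricci solitons, Killing fields, Log Sobolev inequality}

\begin{abstract}
We prove that the soliton field and the scalar curvature of every complete steady Ricci soliton grow at most polynomially. The soliton need not be gradient, and nothing is assumed on its curvature, injectivity radius or volume. In dimension $m$ the growth exponent of the field is at most $(1+\sqrt m)/2$. It drops to the optimal value $1$ when Perelman's Log Sobolev inequality holds at large scales. On every complete shrinking soliton the field grows at most linearly. The general estimate known before was exponential and required bounded Ricci curvature. We also find the sharp exponential growth rate of Killing fields on arbitrary complete expanding solitons and on manifolds with bounded Ricci curvature, and we bound the step of nilpotent algebras of Killing fields on steady solitons.
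\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $(M^m,g)$, $m\geq2$, be a complete connected Riemannian manifold. A smooth vector field $X$ makes it a Ricci soliton if
\begin{equation}\label{RS}
\Ric+\frac12\mathcal L_Xg=\lambda g
\end{equation}
for a constant $\lambda$. One speaks of shrinking, steady or expanding solitons according to whether $\lambda$ is positive, zero or negative. We write $R$ for the scalar curvature and $r$ for the distance from a fixed point $o\in M$.

Much of the theory of gradient solitons, where $X=\nabla f$, rests on Hamilton's identity
\[
R+|\nabla f|^2-2\lambda f=\mathrm{const}.
\]
Together with the lower bound for $R$, \cite{Ch,Z}, it shows that $|\nabla f|$ grows at most linearly, whatever the curvature does. For a general soliton field this identity is lost. Equation \eqref{RS} controls only the symmetric part of $\nabla X$, and only in terms of the Ricci tensor.

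Accordingly, the known results on non-gradient solitons come with curvature hypotheses. Shrinking solitons admit a gradient structure if they are compact, by G. Perelman \cite{P}, or have bounded curvature, by A. Naber \cite{N}; see \cite{CZ} for flows with a lower Ricci bound. Such results leave $X$ undetermined up to a Killing field, so they do not by themselves estimate $|X|$. On gradient shrinkers, T. H. Colding and W. P. Minicozzi obtained polynomial growth bounds for eigenvector fields that are known in advance to lie in a weighted $L^2$ space; see \cite{CM}. On expanders, linear growth is known when the Ricci curvature decays quadratically, \cite[Proposition E.1]{DOS}.

The closest earlier result is due to M. Rimoldi and G. Veronelli, \cite{RV}. Assuming $|\Ric|\leq(m-1)K$, they proved through a hinge lemma that $|X|=O(re^{(m-1)\sqrt Kr})$ if $K>0$, and $|X|=O(r^m)$ if $K=0$. They pointed out that their method does not reach the linear bound of the gradient case.
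\medskip

Our main result removes the curvature assumption for steady and shrinking solitons, and replaces the exponential by a power.

\begin{theorem}\label{main}
Let $(M^m,g,X)$ be a complete Ricci soliton with $\lambda\geq0$. Then $R\geq0$ and the following hold.
\begin{itemize}
\item[(i)] If $\lambda=0$, then for every $\e>0$ there is a constant $C$ such that
\[
R+|X|^2\leq C(1+r)^{1+\sqrt m+\e}.
\]
\item[(ii)] Suppose that $\lambda=0$ and that, for some constant $B$,
\begin{equation}\label{LSI}
\int_M\left[s\,(4|\nabla v|^2+Rv^2)-v^2\ln v^2\right]d\mathrm{vol}\geq\frac m2\ln s-B
\end{equation}
for all $s\geq1$ and all $v\in C_c^\infty(M)$ with $\|v\|_{L^2}=1$. Then for every $\e>0$ there is a constant $C$ such that
\[
R+|X|^2\leq C(1+r)^{2+\e}.
\]
\item[(iii)] If $\lambda>0$, then there is a constant $C$ such that
\[
R+|X|^2\leq C(1+r)^2.
\]
\end{itemize}
\end{theorem}

\begin{remark}
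\textbf{(a)} The inequality $R\geq0$ is well known. Only the metric is assumed to be complete, not the flow of $X$.\\
\textbf{(b)} Condition \eqref{LSI} says that the $\mathcal W$-entropy is bounded from below at large scales. By Perelman's monotonicity it holds on every blow-up limit of a finite time singularity of a compact Ricci flow. Rotations and dilations of $\mathbb R^m$ show that the exponent $2$ in (ii) and (iii) cannot be lowered.\\
\textbf{(c)} We do not know whether the exponent in (i) is optimal. The estimates (i) and (ii) are not strong enough to show that a steady soliton field is complete, and we obtain no estimate for the soliton field of an expander.
\end{remark}

If $Y$ is a Killing field, then $X+Y$ also solves \eqref{RS}. Hence Theorem \ref{main} controls all Killing fields. For Ricci-flat manifolds it lowers the exponent $m-1$ found for them in \cite{RV} to $(1+\sqrt m)/2$. This has an algebraic consequence.

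\begin{corollary}\label{algebra}
Let $\mathfrak g$ be the Lie algebra of Killing fields of a complete steady Ricci soliton of dimension $m$. Then $\mathrm{ad}_Z$ has purely imaginary spectrum for each $Z\in\mathfrak g$, and every nilpotent subalgebra of $\mathfrak g$ has step at most $(3+\sqrt m)/2$. If \eqref{LSI} holds, the step is at most $2$.
\end{corollary}

Hyperbolic space shows that no polynomial bound can hold for expanders. For their Killing fields we determine the exact rate.

\begin{theorem}\label{killing}
Let $(M^m,g)$ be complete and let $K>0$. Assume one of the following.
\begin{itemize}
\item[(a)] $(M,g)$ supports an expanding soliton structure with $\lambda=-K$.
\item[(b)] $\Ric\geq-Kg$, and $\Ric$ is bounded from above.
\end{itemize}
Then every Killing field $Y$ satisfies $|Y|=O(e^{br})$ for each $b>\sqrt K$.
\end{theorem}

The rate $\sqrt K$ is attained on the product of $\mathbb R^{m-2}$ with a hyperbolic plane of curvature $-K$, which satisfies both (a) and (b). In this normalization the rate obtained in \cite{RV}, from the lower Ricci bound alone, is $\sqrt{(m-1)K}$.
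\medskip

Let us describe the proof of Theorem \ref{main}. Let a probability density $e^{-f}$ evolve by the diffusion generated by $\Delta-X$. The main observation is that the mean of $\ln^2(e+|X|^2)$ grows at a rate controlled by $\Ric+\Hess f$: after one integration by parts the skew part of $\nabla X$ drops out. This is the tensor controlled by Perelman's monotonicity formula for the $\mathcal F$-functional. To justify the computation with no information at infinity, we kill the diffusion by a potential that blows up at the boundary of a large domain, chosen so that the monotonicity survives. To pass to a pointwise bound, we correct a power of $\ln|X|$ by a small multiple of $R$ so that it becomes a subsolution, and apply F.-Y. Wang's Harnack inequality.

Section \ref{Not} fixes the notation and recalls the facts we use. Section \ref{Prel} contains the construction of the potential and a mean value inequality. The integral estimate is proved in Section \ref{First}, and the pointwise estimates in Section \ref{Second}. Killing fields are treated in Section \ref{Kill}.

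\section{Basic definitions and notation}\label{Not}

Until the end of Section \ref{Second}, $(M,g,X)$ is a complete non-compact soliton with $\lambda\geq0$. In the compact case the growth estimates are trivial, and $R\geq0$ follows from \eqref{eqR} below. Integrals are taken with respect to $d\mathrm{vol}$ unless another measure is shown, and tensors carry the Hilbert--Schmidt norm.

The \textbf{drift Laplacian} is $\Delta_X=\Delta-\langle X,\nabla\,\cdot\,\rangle$. We split $\nabla X=h+\omega$ into its symmetric and skew parts, so that
\[
h=\lambda g-\Ric,\qquad |h|^2=|\Ric|^2-2\lambda R+m\lambda^2 .
\]
Since $\omega$ is skew, $|\omega(v,\cdot)|\leq|\omega||v|/\sqrt2$ for every vector $v$.

The divergence of \eqref{RS} gives $\Delta X=-\Ric(X)$. From this one obtains the standard identities (see e.g. \cite{MRR})
\begin{align}
\Delta_XR&=2\lambda R-2|\Ric|^2,\label{eqR}\\
\Delta_X|X|^2&=2|h|^2+2|\omega|^2-2\lambda|X|^2.\label{eqX}
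\end{align}
Adding them, we see that $Q:=R+|X|^2$ satisfies
\begin{equation}\label{eqQ}
\Delta_XQ=2|\omega|^2+2m\lambda^2-2\lambda Q\geq-2\lambda Q .
\end{equation}

For any vector field $Z$ put $\Ric_Z=\Ric+\frac12\mathcal L_Zg$. Along a minimizing geodesic $\gamma$ from $o$, before the cut point, the Riccati equation gives
\begin{equation}\label{riccati}
(\Delta_Zr)'=-|\Hess\, r|^2-\Ric_Z(\dot\gamma,\dot\gamma).
\end{equation}
Hence, writing $\tilde r=\sqrt{1+r^2}$, there is a constant $C_0$ such that, in the barrier sense,
\begin{equation}\label{comp}
\Delta_Xr\leq C_0-\lambda r\quad\text{on }\{r\geq1\},\qquad \Delta_X\tilde r\leq C_0\quad\text{on }M.
\end{equation}

We shall use the following functions of time:
\[
\tau(t)=\int_0^te^{2\lambda s}ds,\qquad \Lambda(t)=\ln(1+\tau(t)),\qquad \beta(t)=\Lambda'(t).
\]
They satisfy $\beta(0)=1$ and $(1/\beta)'=1-2\lambda/\beta$. If $\lambda=0$ then $\tau=t$ and $1/\beta=1+t$. If $\lambda>0$ then $t\leq C\Lambda(t)$.

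Let $P_t$ be the minimal \textbf{diffusion semigroup} generated by $\Delta_X$. By \eqref{comp} the diffusion does not explode, and comparison with supersolutions gives
\begin{equation}\label{moments}
P_t\tilde r\leq\tilde r+C_0t,\qquad P_t(\tilde r^N)\leq e^{C_Nt}\,\tilde r^N\quad(N\geq1).
\end{equation}
We need two consequences of the bound $\Ric_X\geq\lambda g$, valid for an arbitrary smooth drift on a complete manifold, \cite[Section 2.3]{W}. The first is that $P_t$ does not increase Lipschitz constants. The second is the Harnack inequality
\begin{equation}\label{harnack}
(P_tF(x))^p\leq P_t(F^p)(y)\,\exp\left(\frac{p\,\mathrm{dist}(x,y)^2}{4(p-1)\tau(t)}\right),\qquad F\geq0,\quad p>1 .
\end{equation}

Finally, let $\mathcal U=\{\varphi\in C_c^\infty(M):\int\varphi^2=1\}$. For $\varphi\in\mathcal U$ we define probability measures $\mu_t^\varphi$ by
\[
\int_M F\,d\mu_t^\varphi=\int_M(P_tF)\,\varphi^2 .
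\]

\section{Some preliminary results}\label{Prel}

We begin with smooth distance-like functions on large domains, and with the potentials built from them.

\begin{lemma}\label{domains}
For every integer $k\geq1$ there are a smooth relatively compact domain $\Omega_k\supset B_k(o)$ and a function $d\in C^\infty(\overline{\Omega}_k)$, positive in $\Omega_k$ and vanishing with non-zero gradient on $\partial\Omega_k$, such that
\[
d\geq k\ \text{ on }B_k(o),\qquad|\nabla d|\leq1,\qquad\Delta_Xd\geq-C_0 .
\]
Moreover, there is $A_0\geq100$, independent of $k$, such that $V_k=A_0(d^{-2}+d^{-1})$ satisfies
\begin{equation}\label{V}
\Delta_XV_k\leq\frac{V_k^2}{2m},\qquad|\nabla V_k|^2\leq\frac{V_k^3}4,\qquad V_k\leq\frac{2A_0}k\ \text{ on }B_k(o).
\end{equation}
\end{lemma}

\begin{proof}
For $s>0$ the function $P_s\tilde r$ is smooth and $1$-Lipschitz. By \eqref{moments} we have $P_{s+t}\tilde r\leq P_s\tilde r+C_0t$, whence $\Delta_XP_s\tilde r=\partial_sP_s\tilde r\leq C_0$. Choose $s$ so small that $|P_s\tilde r-\tilde r|\leq1$ on $\overline{B_{2k+5}(o)}$. Let $a\in(2k+2,2k+3)$ be a regular value of $P_s\tilde r$, put $d=a-P_s\tilde r$, and let $\Omega_k$ be the component of $\{d>0\}$ containing $o$. Then $B_k(o)\subset\Omega_k\subset B_{2k+5}(o)$, and $d$ has the stated properties. Furthermore,
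\[
\Delta_XV_k\leq A_0\left(6d^{-4}+(2+2C_0)d^{-3}+C_0d^{-2}\right)\leq\frac{6+C_0}{A_0}V_k^2,
\qquad
|\nabla V_k|^2\leq A_0^2\frac{(2+d)^2}{d^6}\leq\frac4{A_0}V_k^3 .
\]
It suffices to take $A_0$ large.
\end{proof}

The potentials give a short proof of the scalar curvature bound of \cite{Ch,Z} in our setting.

\begin{lemma}\label{scal}
$R\geq0$ on $M$.
\end{lemma}

\begin{proof}
The function $-R-V_k$ attains its maximum inside $\Omega_k$. If this maximum were positive, then at that point \eqref{eqR} and \eqref{V} would give
\[
0\geq\Delta_X(-R-V_k)\geq\frac2mR^2-\frac1{2m}V_k^2>0 .
\]
So $R\geq-V_k$, and we let $k\to\infty$.
\end{proof}

The next lemma is a mean value inequality. Its proof is the cut-off argument of Yau's $L^p$ Liouville theorem, \cite{Y}.

\begin{lemma}\label{meanvalue}
Let $w$ be smooth on $M\times[0,T]$ with $(\partial_t+\Delta_X)w\geq0$. Let $1<p\leq2$ and $\varphi\in\mathcal U$. If $\int_0^T\!\int w_+^p\,d\mu_t^\varphi\,dt<\infty$, then
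\[
\int_M w_+^p(\cdot,0)\,\varphi^2\leq\int_M w_+^p(\cdot,T)\,d\mu_T^\varphi .
\]
\end{lemma}

\begin{proof}
For $\eta>0$ let $\Phi(s)=(\eta+s_+^4)^{p/4}-\eta^{p/4}$. This function is $C^2$, convex and non-decreasing. It satisfies $\Phi\leq s_+^p$ and $(\Phi')^2\leq C_p\Phi\Phi''$, where $C_p$ is independent of $\eta$ by scaling.

Let $\zeta$ be a fixed smooth non-decreasing function, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Put $\chi=\zeta(d)$ on $\Omega_k$ and $\chi=0$ elsewhere. Then $\chi=1$ on $B_k(o)$, while $|\nabla\chi|\leq C$ and $\Delta_X\chi\geq-C$ uniformly in $k$. Therefore
\[
(\partial_t+\Delta_X)(\chi^2\Phi(w))\geq\chi^2\Phi''|\nabla w|^2-4\chi\Phi'|\nabla\chi||\nabla w|+2\chi\Phi\,\Delta_X\chi\geq-C\,w_+^p\,\mathbf 1_{M\setminus B_k(o)} .
\]
Since $\chi$ has compact support, the $\mu_t^\varphi$-integral of the left-hand side equals $\frac d{dt}\int\chi^2\Phi(w)\,d\mu_t^\varphi$. We integrate in time, let $k\to\infty$, and then let $\eta\to0$.
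\end{proof}

\section{Proof of Theorem \ref{main}: first part}\label{First}

In this section we estimate the soliton field in the mean. Set
\[
u=\ln(e+|X|^2).
\]

\begin{proposition}\label{integral}
Let $\varphi\in\mathcal U$ and write $\mu_t=\mu_t^\varphi$.
\begin{itemize}
\item[(a)] We have $\int_0^2\!\int|\Ric|^2d\mu_t\,dt<\infty$. Moreover $\int_1^2\!\int|\Ric|^2d\mu_t\,dt\leq C(m,\lambda)$, independently of $\varphi$.
\item[(b)] There are constants $\alpha$ and $C$ such that, for all $T>0$,
\[
\|u\|_{L^2(\mu_T)}\leq\alpha\Lambda(T)+C\sqrt{1+\Lambda(T)} .
\]
If $\lambda=0$ one can take $\alpha=(1+\sqrt m)/2$. If in addition \eqref{LSI} holds, one can take $\alpha=1$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $T>0$. Let $k$ be large, with $\operatorname{supp}\varphi\subset B_k(o)$, and write $\Omega=\Omega_k$, $V=V_k$.
\medskip

\textsc{Step 1.} \emph{The killed density.} Let $S_t$ be the minimal semigroup on $\Omega$ of the operator
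\[
\mathcal A\rho=\Delta\rho+\dv(\rho X)-V\rho ,
\]
that is, the increasing limit of the Dirichlet semigroups of an exhaustion of $\Omega$. In this step constants may depend on $k$, on $T$, and on the parameter $\theta$ introduced below.

Since $\mathcal A(d^{10})\leq(90-A_0)d^8+O(d^9)\leq Cd^{10}$, comparison gives $S_t\varphi^2\leq Ce^{Ct}d^{10}$. For $b$ large we may thus define
\[
\psi=c\int_0^\infty e^{-bs}S_s\varphi^2\,ds,
\]
with $c$ chosen so that $\int_\Omega\psi=1$. Then $0<\psi\leq Cd^{10}$ and $\mathcal A\psi=b\psi-c\varphi^2$. For $\theta\in(0,1]$ put
\[
\rho_0=(1-\theta)\varphi^2+\theta\psi,\qquad\rho(\cdot,t)=S_t\rho_0=e^{-f}.
\]
We have $\partial_t^j\rho=S_t(\mathcal A^j\rho_0)$, and $\mathcal A^j\rho_0$ is a multiple of $\psi$ plus a function in $C_c^\infty(\Omega)$. Hence $|\mathcal A^j\rho_0|\leq C_j\rho_0$, and so $|\partial_t^j\rho|\leq C_j\rho$.

Consider a ball centered at $x\in\Omega$ whose radius is a small fixed multiple of $d(x)$, and rescale it to unit size. The rescaled operator $\mathcal A$ has coefficients bounded in every $C^j$, uniformly in $x$. Apply the elliptic Harnack inequality to $(\mathcal A-\partial_t\rho/\rho)\rho=0$, and interior estimates to $\mathcal A\,\partial_t^j\rho=\partial_t^{j+1}\rho$. On $\Omega\times[0,T]$ we obtain
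\begin{equation}\label{bdry}
0<\rho\leq Cd^{10},\qquad|\nabla^i\partial_t^j\rho|\leq C_{ij}\,d^{-i}\rho .
\end{equation}
In particular $|\nabla^if|\leq C_id^{-i}$ for $i\geq1$. These bounds justify all the differentiations and integrations by parts over $\Omega$ below, and show that no boundary terms arise.

Since $\partial_t\rho=\dv(\rho(X-\nabla f))-V\rho$, for $F\in C^\infty(\overline\Omega)$ and for $F=V$ we have
\begin{equation}\label{evol}
\frac d{dt}\int F\rho=\int\left(\langle\nabla F,\nabla f-X\rangle-VF\right)\rho=\int(\Delta_XF-VF)\rho .
\end{equation}

\textsc{Step 2.} \emph{Choice of the parameters.} By \eqref{V} and \eqref{evol}, $\int V\rho$ is non-increasing. Let $\delta=\int V\rho_0$. We take $k$ large, and then $\theta=\theta_k\leq1/k$ small, so that $\delta(1+T)^2\leq1$. Then, on $[0,T]$,
\[
\int V\rho\leq\delta,\qquad1-\delta T\leq\int\rho\leq1 .
\]
Decreasing $\theta_k$, we also arrange that
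\[
\int\left(\frac{|\nabla\rho_0|^2}{\rho_0}+R\rho_0\right),\qquad\int u^2\rho_0,\qquad\left|\int\rho_0\ln\rho_0\right|,\qquad\sup\rho_0
\]
are bounded by a constant depending only on $\varphi$ and the soliton. For the first quantity this uses its convexity in $\rho_0$. From now on, constants do not depend on $k$ or $T$.

The diffusion does not explode, the domains $\Omega_k$ exhaust $M$, and $V_k\to0$ locally uniformly. Thus the Feynman--Kac formula and Fatou's lemma give, for every continuous $F\geq0$,
\begin{equation}\label{fatou}
\int F\,d\mu_t\leq\liminf_{k\to\infty}\int F\,S_t\varphi^2\leq\liminf_{k\to\infty}\int F\rho .
\end{equation}
It is therefore enough to prove the estimates for $\rho$.
\medskip

\textsc{Step 3.} \emph{Perelman's monotonicity with killing.}  Set
\[
\Sigma=\Ric+\Hess f,\qquad I=\int(|\nabla f|^2+R)\rho=\int(\tr\,\Sigma)\rho,\qquad\mathcal F=I+\int V\rho .
\]
By Lemma \ref{scal}, $0\leq I\leq\mathcal F\leq I+\delta$. The first variation of $I$ with respect to $\rho$ is $R_f:=2\Delta f-|\nabla f|^2+R$. We use the weighted Bianchi identity $\rho\,\nabla R_f=2\,\dv(\rho\Sigma)$, as in \cite{P,ELM,RV}. The symmetric part of $\nabla(\nabla f-X)$ is $\Sigma-\lambda g$, so
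\[
I'=\int\langle\nabla R_f,\nabla f-X\rangle\rho-\int VR_f\,\rho=-2\int|\Sigma|^2\rho+2\lambda I-\int VR_f\,\rho .
\]
Moreover,
\[
\int VR_f\,\rho=\int\left(V|\nabla f|^2+VR-2\langle\nabla V,\nabla f\rangle\right)\rho\geq-\int\frac{|\nabla V|^2}V\rho\geq-\frac14\int V^2\rho ,
\]
while $\frac d{dt}\int V\rho\leq-\frac34\int V^2\rho$ by \eqref{V} and \eqref{evol}. Hence
\begin{equation}\label{mono}
\mathcal F'\leq-2\int|\Sigma|^2\rho+2\lambda I .
\end{equation}
Using $(1/\beta)'=1-2\lambda/\beta$ we deduce
\begin{equation}\label{mono2}
\left(\frac{\mathcal F}\beta\right)'\leq-\frac2\beta\int|\Sigma|^2\rho+I+\delta .
\end{equation}

For $c>0$ let $\sigma_c(t)=\left(\int|\Sigma-c\beta g|^2\rho\right)^{1/2}$. Expanding the square,
\begin{equation}\label{square}
\frac2\beta\sigma_c^2\leq\frac2\beta\int|\Sigma|^2\rho-4cI+2mc^2\beta .
\end{equation}
With $c=1/4$ the terms containing $I$ in \eqref{mono2} and \eqref{square} cancel, and we get
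\[
\frac{\mathcal F(t)}{\beta(t)}+\int_0^t\frac2\beta\sigma_{1/4}^2\leq C+\frac m8\Lambda(t).
\]
From here on write $\Lambda=\Lambda(T)$. Since $\mathcal F\geq I\geq0$ and $\int_0^T\beta=\Lambda$, this estimate and the Cauchy--Schwarz inequality give
\begin{equation}\label{sigma}
\int_0^T\sigma_{1/4}\leq\frac{\sqrt m}4\Lambda+C\sqrt\Lambda,\qquad\int_0^TI\leq C(1+\Lambda)^2 .
\end{equation}

\textsc{Step 4.} \emph{The Ricci tensor.} By \eqref{eqR}, \eqref{evol} and $R\geq0$, for $0\leq t_0\leq T$ we have
\begin{equation}\label{ricL2}
\int_{t_0}^T\!\int|\Ric|^2\rho\leq\frac12I(t_0)+\lambda\int_{t_0}^TI .
\end{equation}
Also $\int|\Sigma|^2\rho\geq I^2/m$. So \eqref{mono} yields $\mathcal F'\leq-\mathcal F^2/m$ whenever $\mathcal F$ exceeds a constant $c(m,\lambda)$, and hence $\mathcal F(t)\leq\max\{c(m,\lambda),m/t\}$. Taking $T=2$ and $t_0=0,1$ in \eqref{ricL2}, and using \eqref{fatou}, we obtain (a).

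From \eqref{sigma} and \eqref{ricL2} we also see that $\int_0^T\!\int|h|^2\rho$ is at most $C$ if $\lambda=0$, and at most $C(1+\Lambda)^2$ if $\lambda>0$. Consequently
\begin{equation}\label{error}
\mathcal E:=\int_0^T\!\int|h||\nabla f|\rho\leq\begin{cases}C(1+\Lambda)&\text{if }\lambda=0,\\ C(1+\Lambda)^2&\text{if }\lambda>0.\end{cases}
\end{equation}

\textsc{Step 5.} \emph{The soliton field.} We have $X|X|^2=2h(X,X)$ and
\[
\langle\nabla f,\nabla|X|^2\rangle=4h(X,\nabla f)-2\langle\nabla_XX,\nabla f\rangle=4h(X,\nabla f)-2X(Xf)+2\Hess f(X,X).
\]
Since $\Hess f-h=\Sigma-\lambda g$, it follows that
\[
\langle\nabla|X|^2,\nabla f-X\rangle=2(\Sigma-\lambda g)(X,X)+4h(X,\nabla f)-2X(Xf).
\]
Let $G(s)=2\ln(e+s)/(e+s)$, so that $\nabla(u^2)=G\,\nabla|X|^2$. Here and below $G$ and $G'$ are evaluated at $|X|^2$. Integrating by parts along $X$,
\[
-2\int G\,X(Xf)\,\rho=\int\left(2G\,(\tr\, h)\,Xf+4G'h(X,X)\,Xf-2G\,(Xf)^2\right)\rho .
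\]
Note that $\omega$ does not appear. The last term is non-positive, the functions $s^{1/2}G(s)$ and $s^{3/2}G'(s)$ are bounded, and $|X|^2G\leq2u$. Let $y=\int u^2\rho$. By \eqref{evol}, for every $c>0$,
\[
y'\leq2\int G\,\Sigma(X,X)\rho+C\int|h||\nabla f|\rho\leq4\sqrt y\,(\sigma_c+c\beta)+C\int|h||\nabla f|\rho .
\]
The function $\bar y(t)=y(0)+C\mathcal E+4\int_0^t\sqrt y\,(\sigma_c+c\beta)$ dominates $y$, so it satisfies $(\sqrt{\bar y})'\leq2(\sigma_c+c\beta)$. Thus
\begin{equation}\label{growth}
\sqrt{y(T)}\leq C\sqrt{1+\mathcal E}+2c\Lambda+2\int_0^T\sigma_c .
\end{equation}
Take $c=1/4$ and use \eqref{fatou}, \eqref{sigma} and \eqref{error}. This proves (b), apart from its last assertion.
\medskip

\textsc{Step 6.} \emph{Use of the Log Sobolev inequality.} Suppose that $\lambda=0$ and that \eqref{LSI} holds. Let $\mathcal S=\int f\rho$. Since $\dv X=-R\leq0$, the maximum principle gives $\rho\leq\sup\rho_0$, that is, $f\geq-C$. Therefore
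\[
\mathcal S'=\int(f-1)\,\partial_t\rho=I+\int V(1-f)\rho\leq I+C\delta ,
\]
and $\int_0^TI\geq\mathcal S(T)-C$. Combining \eqref{mono2} with \eqref{square} for $c=1/2$, we find
\[
\int_0^T\frac2\beta\sigma_{1/2}^2\leq C-(1+T)\mathcal F(T)-\int_0^TI+\frac m2\Lambda\leq C-\left[(1+T)I(T)+\mathcal S(T)-\frac m2\Lambda\right].
\]
By \eqref{bdry} and approximation, \eqref{LSI} applies at time $T$ to $v=(\rho/\!\int\rho)^{1/2}$, with $s=1+T$. Since $(1-\int\rho)\Lambda\leq\delta T\Lambda\leq1$, it shows that the square bracket is bounded from below. Hence $\int_0^T\sigma_{1/2}\leq C\sqrt\Lambda$, and \eqref{growth} with $c=1/2$ gives $\alpha=1$.
\end{proof}

\section{Proof of Theorem \ref{main}: second part}\label{Second}

Fix $\varphi_0\in\mathcal U$ supported in $B_1(o)$, and let $\alpha$ be the exponent given for $\varphi_0$ by Proposition \ref{integral}. We first prove a pointwise bound that loses a power of the scalar curvature. What matters is that this power is less than $2$.

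\begin{lemma}\label{withR}
For every $\e>0$ there is a constant $C$ such that
\[
|X|^2\leq C(1+r)^{2\alpha+\e}(1+R)^{3/2}.
\]
\end{lemma}

\begin{proof}
For $A\geq e$ let $v=\ln(A+|X|^2)$, so that $1\leq v\leq u+\ln A$. Since $\omega$ is skew,
\[
|\nabla v|\leq(\sqrt2|\omega|+2|h|)e^{-v/2}.
\]
This implies $2|\omega|^2e^{-v}\geq|\nabla v|^2-4|h||\nabla v|e^{-v/2}$, and \eqref{eqX} gives
\[
\Delta_Xv\geq2|\omega|^2e^{-v}-|\nabla v|^2-2\lambda\geq-4|h||\nabla v|e^{-v/2}-2\lambda .
\]
Put $\tilde v=v+2\lambda t$ for $0\leq t\leq T$. Then $\tilde v\leq(1+2\lambda T)v$ and $v^{3/2}e^{-v}\leq4A^{-3/4}$. Completing the square,
\begin{align*}
(\partial_t+\Delta_X)\tilde v^{3/2}&\geq\frac32\tilde v^{1/2}\left(\frac{|\nabla v|^2}{2\tilde v}-4|h||\nabla v|e^{-v/2}\right)\\
&\geq-12\,\tilde v^{3/2}e^{-v}|h|^2\geq-2\kappa|h|^2,
\end{align*}
where $\kappa=24(1+2\lambda T)^{3/2}A^{-3/4}$. On the other hand, by \eqref{eqR},
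\[
(\partial_t+\Delta_X)(2m\lambda^2t-R)=2|h|^2+2\lambda R\geq2|h|^2 .
\]
Hence the function
\[
w=\tilde v^{3/2}+\kappa(2m\lambda^2t-R)
\]
satisfies $(\partial_t+\Delta_X)w\geq0$ on $M\times[0,T]$.

Now fix $q\in M$. For a large constant $N$, define $T$ and $A$ by
\[
\tau(T)=N(1+r(q))^2,\qquad A^{3/4}=24(1+2\lambda T)^{5/2}(1+R(q)).
\]
Then $\kappa R(q)\leq1$ and $2m\lambda^2\kappa T\leq m\lambda$. Thus $w_+\leq U^{3/2}$, where
\[
U=u+\ln A+2\lambda T+(m\lambda)^{2/3}.
\]
By Proposition \ref{integral}(b), Lemma \ref{meanvalue} applies to $w$ with $p=7/6$ and every $\varphi\in\mathcal U$. It gives
\[
\int w_+^{7/6}(\cdot,0)\,\varphi^2\leq\int P_T(U^{7/4})\,\varphi^2 .
\]
Apply \eqref{harnack} with exponent $8/7$, and average in $y$ against $\varphi_0^2$. On $B_1(q)$ we obtain
\[
P_T(U^{7/4})\leq e^{C_1/N}\left(\int U^2\,d\mu_T^{\varphi_0}\right)^{7/8},
\]
where $C_1$ is a numerical constant. Letting $\varphi^2$ concentrate at $q$, we conclude that
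\[
v(q)\leq1+w_+(q,0)^{2/3}\leq1+e^{C_1/N}\|U\|_{L^2(\mu_T^{\varphi_0})} .
\]

Here $\ln A=\frac43\ln(1+R(q))+\frac{10}3\ln(1+2\lambda T)+C$. The terms containing $\lambda T$ vanish if $\lambda=0$. If $\lambda>0$ they are at most $C\Lambda(T)$, and we absorb them by enlarging $\alpha$ once and for all. Proposition \ref{integral}(b) then yields
\[
v(q)\leq e^{C_1/N}\left(\frac43\ln(1+R(q))+\alpha\Lambda(T)+C\sqrt{1+\Lambda(T)}\right).
\]
Since $\Lambda(T)\leq2\ln(1+r(q))+\ln(1+N)$, the lemma follows by taking $N$ large in terms of $\e$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
By Lemma \ref{withR},
\[
Q^{6/5}\leq C\,\tilde r^{\,6(2\alpha+\e)/5}(1+R)^{9/5}.
\]
Let $q\in M$, and let $\varphi\in\mathcal U$ be supported in $B_1(q)$. For $t\in[0,2]$, H\"older's inequality and \eqref{moments} give
\[
\int Q^{6/5}d\mu_t^\varphi\leq C\,\tilde r(q)^{6(2\alpha+\e)/5}\int(1+|\Ric|^2)\,d\mu_t^\varphi ,
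\]
with $C$ independent of $q$ and $\varphi$. By Proposition \ref{integral}(a), the right-hand side is integrable on $[0,2]$. By \eqref{eqQ}, we may therefore apply Lemma \ref{meanvalue} to $w=e^{2\lambda t}Q$, with $p=6/5$ and any $T\in[1,2]$. Averaging over $T$ and using the uniform bound in Proposition \ref{integral}(a), we get
\[
\int Q^{6/5}\varphi^2\leq C\int_1^2\!\int Q^{6/5}d\mu_t^\varphi\,dt\leq C\,\tilde r(q)^{6(2\alpha+\e)/5}.
\]
Letting $\varphi^2$ concentrate at $q$ gives
\begin{equation}\label{poly}
Q\leq C(1+r)^{2\alpha+\e}.
\end{equation}
This proves (i) and (ii).

Suppose now that $\lambda>0$, and put $s=r-C_0/\lambda$. By \eqref{comp}, $\Delta_Xs\leq-\lambda s$ on $\{r\geq1\}$. Fix $N>\max\{4,2\alpha+\e\}$. If $s_0$ is large, then on $\{s\geq s_0\}$ the function $\Psi=s^2-1/\lambda$ is positive, and in the barrier sense
\[
\Delta_X\Psi\leq-2\lambda\Psi,\qquad\Delta_Xs^N\leq-3\lambda s^N .
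\]
Let $\eta>0$. By \eqref{poly}, the quotient $Q/(\Psi+\eta s^N)$ tends to zero at infinity. Suppose that it has a positive maximum $a$ at a point where $s>s_0$. Then $Q-a(\Psi+\eta s^N)$ has a local maximum equal to zero there, whereas \eqref{eqQ} gives
\[
\Delta_X\left(Q-a(\Psi+\eta s^N)\right)\geq\lambda a\eta s^N>0 .
\]
This is impossible. Hence $Q\leq C(\Psi+\eta s^N)$ on $\{s\geq s_0\}$, with $C=\max_{\{s=s_0\}}Q/\Psi$. Letting $\eta\to0$ proves (iii).
\end{proof}

\section{Killing fields}\label{Kill}

\subsection{The isometry algebra of a steady soliton}

\begin{proof}[Proof of Corollary \ref{algebra}]
Let $\alpha=(1+\sqrt m)/2$, or $\alpha=1$ if \eqref{LSI} holds. Theorem \ref{main}, applied to $X$ and to $X+Y$, gives $|Y|=O(r^{\alpha+\e})$ for every $Y\in\mathfrak g$ and every $\e>0$.

Equip the finite-dimensional space $\mathfrak g$ with the norm $\|Y\|=\sup_{B_1(o)}|Y|$. For $Z_1,\dots,Z_j\in\mathfrak g$, the isometry $\exp(t_1Z_1)\cdots\exp(t_jZ_j)$ moves $o$ by at most $C\sum|t_i|$. Consequently
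\[
\left\|e^{t_1\mathrm{ad}_{Z_1}}\cdots e^{t_j\mathrm{ad}_{Z_j}}Y\right\|\leq C\Big(1+\sum|t_i|\Big)^{\alpha+\e}.
\]
For $j=1$ this excludes eigenvalues with non-zero real part.

In a nilpotent subalgebra of step $j+1$, choose the fields so that $\mathrm{ad}_{Z_1}\cdots\mathrm{ad}_{Z_j}Y\neq0$. The expression inside the norm is then a polynomial in which $t_1\cdots t_j$ has non-zero coefficient. Its degree is at least $j$, so $j\leq\alpha$.
\end{proof}

\subsection{The sharp exponential rate}

We estimate Jacobi fields by an integral of $|\Hess\, r|^2$, as T. H. Colding and A. Naber do in the interior of a minimizing geodesic, \cite{CN}. Here a maximum principle makes the estimate available up to the endpoint.

\begin{proof}[Proof of Theorem \ref{killing}]
We may assume that $M$ is non-compact. Let $Z$ be the soliton field in case (a), and let $Z=0$ in case (b). In both cases $-Kg\leq\Ric_Z\leq Cg$. If $Y$ is Killing, then so is $[Z,Y]$: in case (a) this follows by applying $\mathcal L_Y$ to \eqref{RS}. Moreover,
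\[
\Delta_Z|Y|^2=2|\nabla Y|^2-2\Ric_Z(Y,Y)-2\langle[Z,Y],Y\rangle .
\]
Let $\{Y_i\}$ be a basis of the Killing fields and put $E=1+\sum|Y_i|^2$. Then $\Delta_ZE\geq2\sum|\nabla Y_i|^2-CE$. Since each $\nabla Y_i$ is skew, $|\nabla E|^2\leq2E\sum|\nabla Y_i|^2$. Hence $v=\frac12\ln E$ satisfies $\Delta_Zv\geq-C$.

Fix $b>\sqrt K$. For $L>2$ define, on $[0,L)$,
\[
\phi(s)=bs+\frac1{\sqrt K(L-s)} .
\]
Let $z$ be a maximum point of $v-\phi(r)$ on $B_L(o)$. We claim that the maximum is bounded independently of $L$. Letting $L\to\infty$ then gives $v\leq br+C$, which proves the theorem.

We may assume $\ell:=r(z)>1$. Since $\phi'>0$, the function $r$ is touched from below at $z$ by a smooth function. The squared distance fails to be semiconvex at every cut point, in the sense that its second difference quotients there are unbounded below, \cite[Proposition 2.5]{CMS}. So $z$ is not a cut point of $o$. At $z$ we have $-C\leq\Delta_Zv\leq\phi'\Delta_Zr+\phi''$, and therefore
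\[
-\Delta_Zr(z)\leq C+\frac2{L-\ell}.
\]
Let $\gamma$ be the minimizing geodesic from $o$ to $z$, let $H=\Hess\, r$ along $\gamma$, and fix $0<s_0<\min\{1,\mathrm{inj}(o)\}$. Integrating \eqref{riccati} gives
\[
\int_{s_0}^\ell|H|^2\leq K\ell+C+\frac2{L-\ell}.
\]
Since $|H|\leq(K+|H|^2)/(2\sqrt K)$, it follows that
\[
\int_{s_0}^\ell|H|\leq\sqrt K\,\ell+C+\frac1{\sqrt K(L-\ell)} .
\]

Each $Y_i$ is a Jacobi field along $\gamma$. By the Jacobi and Riccati equations, $W_i=Y_i'-HY_i$ satisfies $W_i'=-HW_i$. The values of $Y_i$ and $W_i$ at $s_0$ are bounded independently of $\gamma$. Applying Gronwall's inequality first to $W_i$ and then to $Y_i$, we obtain
\[
|Y_i|(z)\leq C(1+\ell)\exp\int_{s_0}^\ell|H| .
\]
Hence
\[
v(z)-\phi(\ell)\leq C+\ln(1+\ell)-(b-\sqrt K)\ell ,
\]
which is bounded independently of $L$, as claimed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. \textbf{82} (2009), 363--382.

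\bibitem{CZ} L. Cheng and Y. Zhang, \emph{Perelman-type no breather theorem for noncompact Ricci flows}, Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Propagation of symmetries for Ricci shrinkers}, arXiv:2305.03135.

\bibitem{CN} T. H. Colding and A. Naber, \emph{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. (2) \textbf{176} (2012), 1173--1229.

\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann and M. Schmuckenschl\"ager, \emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. \textbf{146} (2001), 219--257.

\bibitem{DOS} A. Deruelle, T. Ozuch and F. Schulze, \emph{Non self-similar solutions to the Ricci flow coming out of metric cones}, arXiv:2611.16976.

\bibitem{ELM} M. Eminenti, G. La Nave and C. Mantegazza, \emph{Ricci solitons: the equation point of view}, Manuscripta Math. \textbf{127} (2008), 345--367.

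\bibitem{MRR} P. Mastrolia, M. Rigoli and M. Rimoldi, \emph{Some geometric analysis on generic Ricci solitons}, Commun. Contemp. Math. \textbf{15} (2013).

\bibitem{N} A. Naber, \emph{Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. \textbf{645} (2010), 125--153.

\bibitem{P} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{RV} M. Rimoldi and G. Veronelli, \emph{Extremals of Log Sobolev inequality on non-compact manifolds and Ricci soliton structures}, Calc. Var. Partial Differential Equations \textbf{58} (2019).

\bibitem{W} F.-Y. Wang, \emph{Analysis for diffusion processes on Riemannian manifolds}, World Scientific, 2014.

\bibitem{Y} S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. \textbf{25} (1976), 659--670.

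\bibitem{Z} Z.-H. Zhang, \emph{On the completeness of gradient Ricci solitons}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2755--2759.

\end{thebibliography}

\end{document}
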